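\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\overset{\mbox{\tiny def}}{=}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\trap}{\mathrm{trap}}

\begin{document}

\title{A short proof of the weak error bounds for\\ numerical methods for scaled population processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Population processes with many jumps are commonly simulated by methods that take fixed time steps, at the price of a bias. Anderson and Koyama bounded this bias for the Euler, midpoint and weak trapezoidal methods, in terms of both the step-size and the scalings of the system. We give a short, self-contained proof of their bounds. It rests on one observation: over a step of size $h$, the error terms that involve two distinct jumps have total mean $O(h^2)$, however many jumps occur. This gives a single error formula for all three methods, and it also controls the positive part in the trapezoidal method. Each bound is obtained with one fewer difference of the test function than before.
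\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a simple proof of the main results of Anderson and Koyama \cite{AK} on the weak error of approximate simulation methods for continuous time Markov chains. The cost of an exact path of such a chain is proportional to its number of jumps. The approximate methods are used when that number is large, so a useful error bound has to show how the size of the system enters.

\subsection{The model and its scalings}

We work with the scaled model of \cite{AK}. There are $R$ possible transitions, or reactions, with directions $\zeta_k\in\R^d$ and intensity functions $\lambda_k:\R^d\to[0,\infty)$, and
\begin{equation}\label{eq:model}
 X(t)=X(0)+\sum_{k=1}^R Y_k\left(N^{\gamma}\int_0^t N^{c_k}\lambda_k(X(s))\,ds\right)\zeta_k,
\end{equation}
where the $Y_k$ are independent Poisson processes of rate one. The parameter $N$ measures the size of the system, and the real exponents $\gamma$ and $c_k$ fix its time-scales. Both $X$ and the $\zeta_k$ depend on $N$, which we suppress. We write $|\zeta_k|=N^{-m_k}$ and
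\[
 \delta\eqdef\max_k|\zeta_k|=N^{-\min\{m_k\}}.
\]

\noindent\textbf{Running Assumption:} The quantities $N^{c_k}|\zeta_k|$, the functions $\lambda_k$, and the first and second derivatives of the $\lambda_k$ are bounded, uniformly in $N$.

\subsection{Notation and terminology}

Test functions $f:\R^d\to\R$ are bounded and measurable. Set
\[
 \nabla_kf(x)\eqdef N^{c_k}\big(f(x+\zeta_k)-f(x)\big),\qquad
 \nabla\eqdef(\nabla_1,\dots,\nabla_R),\qquad \lambda\eqdef(\lambda_1,\dots,\lambda_R).
\]
The generator of \eqref{eq:model} is $\cA=N^\gamma\lambda\cdot\nabla$. For each $N$ it is a bounded operator in the supremum norm, and $\cP_tf(x)\eqdef\E_xf(X(t))=e^{t\cA}f(x)$.

For a list $I$ of reaction indices, $\nabla_I$ is the product of the corresponding commuting operators $\nabla_k$, and
\[
 \|f\|_m\eqdef\max_{0\le|I|\le m}\|\nabla_If\|_\infty .
\]
This is the norm written $\|f\|_m^{\nabla^N}$ in \cite{AK}. For a vector valued function we take the maximum over the components. Writing differences as integrals of derivatives shows that $\|\lambda\|_2$ is bounded uniformly in $N$, and hence so is
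\begin{equation}\label{eq:kappa}
 \kappa\eqdef R\,\big(2\|\lambda\|_1+\|\lambda\|_2\big).
\end{equation}
Constants implied by $O(\cdot)$ are deterministic. They depend only on $R$, on the bounds in the Running Assumption, and on the parameter $\theta$ of the trapezoidal method.

\subsection{Summary of main results}

Theorem \ref{thm:main} is the formal statement. For $\gamma=0$, a step-size $h<1$ and a fixed terminal time, it gives the following bounds on the bias, uniformly in $N$.
\begin{enumerate}[1.]
\item Euler's method has bias $O(h\|f\|_1)$.
\item The approximate midpoint method has bias $O((h^2+\delta h)\|f\|_2)$.
\item The weak trapezoidal method has bias $O(h^2\|f\|_2)$, under the standing assumption that \cite{AK} makes for this method, which is \eqref{eq:standing} below.
\end{enumerate}
In \cite{AK} the three bounds carry the larger norms $\|f\|_2$, $\|f\|_3$ and $\|f\|_3$. The one-step bounds of \cite{AK} are recovered, with the same gain, in Theorems \ref{thm:euler}, \ref{thm:mid} and \ref{thm:trap}.

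The idea is to give each jump of type $k$ the weight $N^{-c_k}$. Over one step the total weight has mean $O(h)$, and the sum over pairs of distinct jumps of the products of their weights has mean $O(h^2)$. The local error is a time integral of a quantity that, path by path, is a sum over single jumps up to such pair terms. So only single jumps need to be examined.

\subsection{Context}

Euler's method, or $\tau$-leaping, and a midpoint variant are due to Gillespie \cite{Gil}. Anderson, Ganguly and Kurtz \cite{AGK} analyzed both under the classical scaling $\gamma=0$, $c_k\equiv1$, and Hu, Li and Min \cite{HLM1} developed weak Taylor expansions in that setting. The trapezoidal method was introduced for diffusions by Anderson and Mattingly \cite{AM}, and was carried over to jump processes in \cite{HLM2} and \cite{AK}.

To our knowledge, \cite{AK} contains the only earlier proof for general scalings. It expands the exact semigroup and each method to second order in $h$ and matches the terms by a matrix product rule. It then bounds differences of the semigroup by an induction over multi-indices and a maximum principle. None of these steps is needed here.

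Several of our ingredients are standard. The telescoping argument of Theorem \ref{thm:LG} is the one in \cite{AM,AK}. The identity \eqref{eq:exact} is the error representation through the backward equation, in the manner of Talay and Tubaro \cite{TT}; for Euler's method it is stated by Karlsson and Tempone \cite{KT}. Commuting differences with the generator, as in Theorem \ref{thm:semi}, is also the starting point of the semigroup estimates in \cite{AGK,HLM1,AK}; we finish with Duhamel's formula. Inequality \eqref{eq:glaeser} is a discrete form of Glaeser's inequality \cite{Gla}. What we add is the expansion in single jumps and pairs, and its use in Lemmas \ref{lem:single} and \ref{lem:positive}.

The trapezoidal method replaces an extrapolated intensity by its positive part. This truncation is handled by uniform ellipticity in \cite{AM}, is assumed never to act in the analysis of Ren et al.\ \cite{Ren}, and motivates the modified method of Scott, McCallum and Foster \cite{SMF}. The standing assumption of \cite{AK} rules it out after one jump. It can still act after several jumps, and its contribution to the remainder is not estimated explicitly in \cite{AK}. Lemma \ref{lem:positive} gives that estimate, uniformly in $N$ and with no further hypothesis.

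\subsection{Paper outline}

Section \ref{sec:methods} writes the three methods in a common form. Section \ref{sec:LG} reduces the global error to the local error, Section \ref{sec:local} bounds the local errors, and Section \ref{sec:global} combines the two.

\section{Numerical methods}
\label{sec:methods}

One step of each method, started from $x$, produces the value $Z(h)$ of a jump process on $[0,h]$ with $Z(0)=x$. This process jumps by $\zeta_k$ with intensity $N^{\gamma+c_k}\mu_k(s)$, and the methods differ only in the choice of $\mu=(\mu_1,\dots,\mu_R)$.

\medskip\noindent\textbf{Euler's method.} Take $\mu(s)=\lambda(x)$.

\medskip\noindent\textbf{Approximate midpoint method.} Take $\mu(s)=\lambda(\rho(x))$, where
\[
 \rho(x)\eqdef x+\frac h2N^\gamma\sum_kN^{c_k}\lambda_k(x)\zeta_k .
\]

\noindent\textbf{The weak trapezoidal method.} Fix $\theta\in(0,1)$, and set $\xi_1\eqdef1/(2\theta(1-\theta))$ and $\xi_2\eqdef\xi_1-1$. With $y^*\eqdef Z(\theta h)$ and positive parts taken componentwise, take
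\[
 \mu(s)=\begin{cases}\lambda(x),& s\le\theta h,\\
 [\xi_1\lambda(y^*)-\xi_2\lambda(x)]^+,& s>\theta h.\end{cases}
\]

In each case $\mu$ is predictable and $O(1)$. On an interval where $\mu$ is frozen, the reaction counts are conditionally independent Poisson variables, so these are the algorithms of \cite[Section 3]{AK}. We write $P_hf(x)\eqdef\E f(Z(h))$, and $P_{E,h}$, $P_{M,h}$, $P_{\trap,h}$ for the individual methods.

Measuring time in units of $N^{-\gamma}$ replaces $(\gamma,t,h)$ by $(0,N^\gamma t,N^\gamma h)$, both in the model and in the methods. We therefore state the theorems for general $\gamma$, and \emph{take $\gamma=0$ in all proofs}. The condition $h<N^{-\gamma}$ then reads $h<1$.

\section{Global Error from Local Error}
\label{sec:LG}

\begin{thm}\label{thm:semi}
For $m\in\{1,2\}$ and $t\ge0$, we have $\|\cP_tf\|_m\le e^{\kappa N^\gamma t}\|f\|_m$.
\end{thm}

\begin{proof}
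Let $\tau_kg\eqdef g(\cdot+\zeta_k)$. The rule $\nabla_k(gv)=g\nabla_kv+(\nabla_kg)\tau_kv$, applied once and then twice, gives
\begin{align}
 \nabla_k\cA v&=\cA\nabla_kv+\nabla_k\lambda\cdot\tau_k\nabla v,\label{eq:comm}\\
 \nabla_l\nabla_k\cA v&=\cA\nabla_l\nabla_kv+\nabla_l\lambda\cdot\tau_l\nabla\nabla_kv
 +\nabla_k\lambda\cdot\tau_k\nabla\nabla_lv+\nabla_l\nabla_k\lambda\cdot\tau_l\tau_k\nabla v.\notag
\end{align}
Thus $\|(\nabla_I\cA-\cA\nabla_I)v\|_\infty\le\kappa\|v\|_m$ whenever $|I|\le m$. Differentiating $\cP_{t-s}\nabla_I\cP_sf$ in $s$ gives
\[
 \nabla_I\cP_tf=\cP_t\nabla_If+\int_0^t\cP_{t-s}(\nabla_I\cA-\cA\nabla_I)\cP_sf\,ds .
\]
Since $\cP_t$ contracts the supremum norm, $\|\cP_tf\|_m\le\|f\|_m+\kappa\int_0^t\|\cP_sf\|_m\,ds$. Gronwall's inequality finishes the proof.
\end{proof}

We call $S\subset\R^d$ a \emph{state space} for a method if $x\in S$ implies $Z(h)\in S$ almost surely. One may always take $S=\R^d$.

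\begin{thm}\label{thm:LG}
Let $m\in\{1,2\}$, and suppose that $|(P_h-\cP_h)g|\le\varepsilon\|g\|_m$ on a state space $S$, for every $g$. Then, with $T=nh$,
\[
 |(P_h^n-\cP_T)f|\le n\,\varepsilon\,e^{\kappa N^\gamma T}\|f\|_m\qquad\text{on } S.
\]
\end{thm}

\begin{proof}
We have $P_h^n-\cP_{nh}=\sum_{j=1}^nP_h^{j-1}(P_h-\cP_h)\cP_{(n-j)h}$. Apply the hypothesis and Theorem \ref{thm:semi} to each term, noting that $P_h$ contracts the supremum norm over $S$.
\end{proof}

\section{Local errors}
\label{sec:local}

Section \ref{sec:tools} derives one formula for the local error, and the remaining subsections insert the three choices of $\mu$.

\subsection{Analytical tools}
\label{sec:tools}

Throughout this subsection $\gamma=0$, $h<1$, and $Z$ is one step of any of the three methods, started from $x$. Let $t_1<t_2<\cdots$ be its jump times in $[0,h]$ and $k_1,k_2,\dots$ the corresponding reactions. Define
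\[
 w_i\eqdef N^{-c_{k_i}},\qquad W(t)\eqdef\sum_{t_i\le t}w_i,\qquad Q\eqdef\sum_{i<j}w_iw_j=\int_0^hW(s-)\,dW(s).
\]
The weights cancel the factors $N^{c_k}$ in the intensities. Hence, for deterministic $a\in\R^R$,
\begin{equation}\label{eq:comp}
 \E\sum_{t_i\le t}w_ia_{k_i}=\int_0^t\E\,\mu(s)\cdot a\,ds .
\end{equation}
Likewise, the compensator of $W$ has the bounded density $\sum_k\mu_k(s)$, so
\begin{equation}\label{eq:moments}
 \E W(h)=O(h),\qquad \E Q=\E\int_0^hW(s-)\sum_k\mu_k(s)\,ds=O(h^2).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $k_1,k_2,\dots$ be any finite list of reactions, let $w_i=N^{-c_{k_i}}$, and let $y=z+\sum_i\zeta_{k_i}$. Then
\[
 |g(y)-g(z)|\le\|g\|_1\sum_iw_i,\qquad
 \Big|g(y)-g(z)-\sum_iw_i\nabla_{k_i}g(z)\Big|\le\|g\|_2\sum_{i<j}w_iw_j .
\]
\end{lemma}

\begin{proof}
With $z_j=z+\sum_{i<j}\zeta_{k_i}$, we have $g(y)-g(z)=\sum_jw_j\nabla_{k_j}g(z_j)$. This gives the first bound. Applying the first bound to each difference $\nabla_{k_j}g(z_j)-\nabla_{k_j}g(z)$ gives the second.
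\end{proof}

The first bound and \eqref{eq:moments} show that, for $s\le h$,
\begin{equation}\label{eq:close}
 \E|\lambda(Z(s))-\lambda(x)|=O(h),\qquad \E|\mu(s)-\lambda(x)|=O(h).
\end{equation}
For the second estimate we use $|\rho(x)-x|=O(h)$ in the midpoint method, and $|\mu(s)-\lambda(x)|\le\xi_1|\lambda(y^*)-\lambda(x)|$ in the trapezoidal method.

The leading term of the error will be expressed through the number
\[
 \Gamma\eqdef\sum_k\lambda_k(x)\,\nabla_k\lambda(x)\cdot\nabla f(x+\zeta_k).
\]

\begin{lemma}\label{lem:single}
For $0\le t\le s\le h$,
\[
 \E\big[(\lambda(Z(t))-\lambda(x))\cdot\nabla f(Z(s))\big]=t\,\Gamma+O(h^2\|f\|_2).
\]
\end{lemma}

\begin{proof}
If $t_i\le t$, then $Z(s)$ is obtained from $x+\zeta_{k_i}$ by adding the other jumps made by time $s$. Lemma \ref{lem:taylor} therefore gives
\[
 \lambda(Z(t))-\lambda(x)=\sum_{t_i\le t}w_i\nabla_{k_i}\lambda(x)+O(Q),\qquad
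 \nabla f(Z(s))=\nabla f(x+\zeta_{k_i})+O\Big(\|f\|_2\sum_{j\ne i}w_j\Big).
\]
Since $\sum_iw_i\sum_{j\ne i}w_j=2Q$, it follows that
\[
 (\lambda(Z(t))-\lambda(x))\cdot\nabla f(Z(s))
 =\sum_{t_i\le t}w_i\,\nabla_{k_i}\lambda(x)\cdot\nabla f(x+\zeta_{k_i})+O(Q\|f\|_2).
\]
Take expectations, using \eqref{eq:comp}, \eqref{eq:moments}, and $\E\mu=\lambda(x)+O(h)$ from \eqref{eq:close}.
\end{proof}

\begin{prop}\label{prop:formula}
For each of the three methods,
\begin{align}
 (P_h-\cP_h)f(x)&=\int_0^h\E\big[(\mu(s)-\lambda(Z(s)))\cdot\nabla\cP_{h-s}f(Z(s))\big]\,ds\label{eq:exact}\\
 &=\int_0^h\E\big[(\mu(s)-\lambda(x))\cdot\nabla f(Z(s))\big]\,ds-\frac{h^2}2\,\Gamma+O(h^3\|f\|_2).\label{eq:formula}
\end{align}
\end{prop}

\begin{proof}
The function $u(s,z)=\cP_{h-s}f(z)$ satisfies $\partial_su=-\lambda\cdot\nabla u$, and \eqref{eq:exact} is Dynkin's formula for $u(s,Z(s))$.

By \eqref{eq:comm}, $\|\cA f\|_1=O(\|f\|_2)$. Since $\cP_tf-f=\int_0^t\cP_r\cA f\,dr$, Theorem \ref{thm:semi} gives $\|\cP_tf-f\|_1=O(h\|f\|_2)$ for $t\le h$. By \eqref{eq:close}, replacing $\cP_{h-s}f$ by $f$ in \eqref{eq:exact} thus costs $O(h^3\|f\|_2)$. Now write
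\[
 \mu(s)-\lambda(Z(s))=(\mu(s)-\lambda(x))-(\lambda(Z(s))-\lambda(x)),
\]
and apply Lemma \ref{lem:single} with $t=s$ to the second term.
\end{proof}

\subsection{Euler's method}

\begin{thm}\label{thm:euler}
If $h<N^{-\gamma}$, then $\|(P_{E,h}-\cP_h)f\|_\infty=O(N^{2\gamma}h^2\|f\|_1)$.
\end{thm}

\begin{proof}
By \eqref{eq:close} and Theorem \ref{thm:semi}, the integrand in \eqref{eq:exact} is $O(h\|f\|_1)$.
\end{proof}

\subsection{Approximate midpoint method}

\begin{thm}\label{thm:mid}
If $h<N^{-\gamma}$, then $\|(P_{M,h}-\cP_h)f\|_\infty=O\big((N^{3\gamma}h^3+N^{2\gamma}\delta h^2)\|f\|_2\big)$.
\end{thm}

\begin{proof}
Let $D\lambda$ be the Jacobian of $\lambda$. Since $N^{c_k}|\zeta_k|^2=O(\delta)$, Taylor's theorem gives $N^{c_k}D\lambda(x)\zeta_k=\nabla_k\lambda(x)+O(\delta)$, and then
\[
 \mu-\lambda(x)=D\lambda(x)(\rho(x)-x)+O(h^2)=\frac h2\sum_k\lambda_k(x)\nabla_k\lambda(x)+O(h^2+\delta h).
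\]
This vector is deterministic and $O(h)$, while $\E\nabla f(Z(s))=\nabla f(x)+O(h\|f\|_2)$ by Lemma \ref{lem:taylor} and \eqref{eq:moments}. Moreover,
\[
 \nabla_k\lambda(x)\cdot\big(\nabla f(x+\zeta_k)-\nabla f(x)\big)
 =\big(\lambda(x+\zeta_k)-\lambda(x)\big)\cdot\nabla_k\nabla f(x)=O(\delta\|f\|_2).
\]
So the integrand in \eqref{eq:formula} is $\frac h2\Gamma+O((h^2+\delta h)\|f\|_2)$, and the terms in $\Gamma$ cancel.
\end{proof}

\subsection{Weak trapezoidal method}

The standing assumption of \cite{AK} for this method is that the states $x$ of interest satisfy
\begin{equation}\label{eq:standing}
 \xi_1\lambda_l(x+\zeta_k)-\xi_2\lambda_l(x)\ge0\qquad\text{for all }k,l\in\{1,\dots,R\}.
\end{equation}
We first show that, under this assumption, the positive part contributes only pair terms.

\begin{lemma}\label{lem:positive}
If $x$ satisfies \eqref{eq:standing}, then $\xi_1\lambda_l(y^*)-\xi_2\lambda_l(x)\ge-(2\xi_1^2+\xi_1)\|\lambda\|_2\,Q$ for each $l$.
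\end{lemma}

\begin{proof}
Put $g=\lambda_l$, $a=g(x)$ and $M=\|\lambda\|_2$. The claim is clear if $a=0$, so let $a>0$. For each jump with $t_i\le\theta h$, let $b_i=[a-g(x+\zeta_{k_i})]^+$. We claim that
\begin{equation}\label{eq:glaeser}
 b_i^2\le2Ma\,w_i^2 .
\end{equation}
If $b_i>0$, apply Lemma \ref{lem:taylor} to $q=\lceil2a/b_i\rceil$ copies of reaction $k_i$. Since $a\le qb_i/2$, this gives
\[
 0\le g(x+q\zeta_{k_i})\le a-qb_i+\tfrac12q(q-1)Mw_i^2\le\tfrac q2\big((q-1)Mw_i^2-b_i\big),
\]
and \eqref{eq:glaeser} follows because $q-1<2a/b_i$.

By \eqref{eq:standing}, the numbers $p_i=\xi_1b_i/a$ lie in $[0,1]$. Hence $0\le\prod_i(1-p_i)\le1-\sum_ip_i+\sum_{i<j}p_ip_j$, by Bonferroni's inequality. Using Lemma \ref{lem:taylor} once more,
\[
 \xi_1g(y^*)-\xi_2a=a+\xi_1(g(y^*)-a)\ge a\Big(1-\sum_ip_i\Big)-\xi_1MQ\ge-\sum_{i<j}a\,p_ip_j-\xi_1MQ .
\]
Finally, $a\,p_ip_j\le2\xi_1^2Mw_iw_j$ by \eqref{eq:glaeser}.
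\end{proof}

\begin{thm}\label{thm:trap}
If $h<N^{-\gamma}$ and $x$ satisfies \eqref{eq:standing}, then $(P_{\trap,h}-\cP_h)f(x)=O(N^{3\gamma}h^3\|f\|_2)$.
\end{thm}

\begin{proof}
The integrand in \eqref{eq:formula} vanishes for $s\le\theta h$. For $s>\theta h$, Lemma \ref{lem:positive} gives
\[
 \mu(s)-\lambda(x)=\xi_1\big(\lambda(Z(\theta h))-\lambda(x)\big)+O(Q).
\]
By \eqref{eq:moments} and Lemma \ref{lem:single} with $t=\theta h$, the integrand is then $\xi_1\theta h\,\Gamma+O(h^2\|f\|_2)$. Since $\xi_1\theta(1-\theta)=\frac12$, the integral is $\frac{h^2}2\Gamma+O(h^3\|f\|_2)$, and again the terms in $\Gamma$ cancel.
\end{proof}

\section{Global Bounds}
\label{sec:global}

\begin{thm}[Global bounds for the three methods]\label{thm:main}
Let $h<N^{-\gamma}$ and $T=nh$, and let $\kappa$ be as in \eqref{eq:kappa}. Then
\begin{align*}
 \|(P_{E,h}^n-\cP_T)f\|_\infty&=O\big(T\,N^{2\gamma}h\,e^{\kappa N^\gamma T}\|f\|_1\big),\\
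 \|(P_{M,h}^n-\cP_T)f\|_\infty&=O\big(T\,[N^{3\gamma}h^2+N^{2\gamma-\min\{m_k\}}h]\,e^{\kappa N^\gamma T}\|f\|_2\big).
\end{align*}
If \eqref{eq:standing} holds on a state space $S$ for the weak trapezoidal method, then also
\[
 \sup_{x\in S}|(P_{\trap,h}^n-\cP_T)f(x)|=O\big(T\,N^{3\gamma}h^2\,e^{\kappa N^\gamma T}\|f\|_2\big).
\]
\end{thm}

\begin{proof}
Insert Theorems \ref{thm:euler}, \ref{thm:mid} and \ref{thm:trap} into Theorem \ref{thm:LG}, with $n=T/h$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} implies Theorems 6.4, 6.5 and 6.7 of \cite{AK}. Those have the same powers of $N$ and $h$, and leave the factor $T$ inside the $O(\cdot)$. They use the norms $\|f\|_2$, $\|f\|_3$, $\|f\|_3$, with $C_2$, $C_3$, $C_3$ in place of $\kappa$, where $C_m=2R(m\|\lambda\|_1+(m-1)\|\lambda\|_m)$. The norms increase with their index, and $\kappa=C_2/2\le C_3/2$. As in \cite{AK}, the second order term dominates the midpoint bound when $h\ge N^{-\gamma-\min\{m_k\}}$.
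\end{remark}

\begin{remark}
Derivatives of $\lambda$ were used only for the midpoint method and to bound $\|\lambda\|_2$. For the other two methods, the same proofs apply on any set closed under addition of the $\zeta_k$, such as a lattice. It is enough that $\lambda\ge0$ and $\|\lambda\|_2=O(1)$ on that set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGK} D.~F. Anderson, A.~Ganguly and T.~G. Kurtz, \emph{Error analysis of tau-leap simulation methods}, Ann. Appl. Probab. \textbf{21} (2011), 2226--2262.

\bibitem{AK} D.~F. Anderson and M.~Koyama, \emph{Weak error analysis of numerical methods for stochastic models of population processes}, arXiv:1102.2922. Theorem numbers refer to the arXiv version.

\bibitem{AM} D.~F. Anderson and J.~C. Mattingly, \emph{A weak trapezoidal method for a class of stochastic differential equations}, Commun. Math. Sci. \textbf{9} (2011), 301--318.

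\bibitem{Gil} D.~T. Gillespie, \emph{Approximate accelerated stochastic simulation of chemically reacting systems}, J. Chem. Phys. \textbf{115} (2001), 1716--1733.

\bibitem{Gla} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{HLM1} Y.~Hu, T.~Li and B.~Min, \emph{The weak convergence analysis of tau-leaping methods: revisited}, Commun. Math. Sci. \textbf{9} (2011), 965--996.

\bibitem{HLM2} Y.~Hu, T.~Li and B.~Min, \emph{A weak second order tau-leaping method for chemical kinetic systems}, J. Chem. Phys. \textbf{135} (2011), 024113.

\bibitem{KT} J.~Karlsson and R.~Tempone, \emph{Towards automatic global error control: computable weak error expansion for the tau-leap method}, arXiv:1004.2948.

\bibitem{Ren} Y.~Ren, H.~Chen, Y.~Zhu, W.~Guo, Y.~Chen, G.~M. Rotskoff, M.~Tao and L.~Ying, \emph{Fast solvers for discrete diffusion models: theory and applications of high-order algorithms}, arXiv:2502.00234.

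\bibitem{SMF} M.~Scott, S.~McCallum and J.~Foster, \emph{A binomial-adjusted $\theta$-trapezoidal tau-leaping method for chemical kinetic systems}, arXiv:2611.16975.

\bibitem{TT} D.~Talay and L.~Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. \textbf{8} (1990), 483--509.

\end{thebibliography}

\end{document}
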